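# Ergodic directions in every periodic system of Eaton lenses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every periodic system of Eaton lenses, with any number of lenses of any radii in a cell, has ergodic directions. They form a residual set, of Hausdorff dimension at least $1/2$ in every arc. Outside a set of directions of dimension smaller than $1$, all rays are trapped in bands. For one lens of any admissible radius, the ergodic lattices have dimension strictly between $(10+\sqrt2)/4$ and $3$.

## 1. Introduction

### 1.1. Setting and statement of the results

An Eaton lens is a round retroreflector. A ray that enters it leaves in the opposite direction, along the line symmetric to the incoming one with respect to the centre. A *periodic system* $\mathcal L$ consists of a lattice $\Lambda\subset\mathbb R^2$ of covolume one and of $k\ge1$ lenses, such that all the $\Lambda$-translates of these closed discs are disjoint.

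The rays that are parallel to $\pm\theta$ outside the lenses form an invariant set, which carries an infinite invariant measure in the Lebesgue class. The direction $\theta$ is *ergodic* if the flow on this set is ergodic. It is *trapped* if each of these rays stays in a translate of one fixed band. A trapped direction is not ergodic.

Suppose that there is one lens, of radius $R$. The lattices for which the discs are disjoint are called *$R$-admissible*. They form an open subset of the three-dimensional space $\mathrm{SL}(2,\mathbb R)/\mathrm{SL}(2,\mathbb Z)$, which is non-empty exactly when $R<1/\sqrt{2\sqrt3}$. We call a lattice ergodic if the vertical direction is. Frączek and Schmoll [11] showed that the vertical direction is trapped for almost every admissible lattice. Artigiani found exceptions.

**Theorem 1** (Artigiani [3]). *If $0<R<1/2$, the ergodic $R$-admissible lattices have Hausdorff dimension bigger than $3/2$.*

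His lattices are small deformations of the square lattice, and the deformation depends on the direction. Our main result applies to a system prescribed in advance, with no restriction on the lattice, the centres, the radii or the number of lenses.

**Theorem 2.** *For each $k\ge1$ there is $\delta_k<1$ such that the following holds for every periodic system with $k$ lenses per cell.*

*(a) The ergodic directions contain a dense $G_\delta$ set and have Hausdorff dimension at least $1/2$ in every arc.*

*(b) The directions that are not trapped have Hausdorff dimension at most $\delta_k$.*

Fix any radii and any centres in lattice coordinates. Part (a) and the slicing inequality [17, Theorem 7.7] show that the ergodic lattices have dimension at least $5/2$ in every open set of admissible ones. For one lens we obtain more.

**Theorem 3.** *Let $0<R<1/\sqrt{2\sqrt3}$. In every non-empty open set of $R$-admissible lattices, the ergodic ones have Hausdorff dimension bigger than $(10+\sqrt2)/4=2.853\ldots$ and at most $2+\delta_1<3$.*

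Thus the dimension is never full. We do not determine its exact value, and the constants $\delta_k$ are not explicit. Unlike [3], we do not give the ergodic directions by explicit continued fractions.

### 1.2. Outline of the paper

Section 2 describes the flat model and lists the results we quote. Section 3 proves an ergodicity criterion in terms of closed loops. Section 4 establishes recurrence estimates along the curve of surfaces obtained by turning the direction. In Section 5 we construct the loops and prove Theorem 2(a). Sections 6 and 7 prove Theorem 2(b) and Theorem 3.

### 1.3. Relation with other results in the literature

Frączek, Shi and Ulcigrai [13] proved that almost every direction is trapped for every system with $k=1$. For general $k$, Frączek and Schmoll [12] proved this for almost every choice of the radii. Theorem 2(b) removes that restriction. The paper [12] also gives ergodic examples with several lenses, in which the system varies with the direction. The construction in [3] follows the one of Frączek and Ulcigrai [14] for a strip with barriers.

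Several of our tools are borrowed.

- The ergodicity criterion is a variant of those in [15, 12].
- The treatment of exceptional directions by horocycles and Lyapunov functions follows [7, 8, 6, 2, 13].
- The passage from a decaying cohomology class to bounded deviations is the mechanism of [11], which goes back to Zorich and Forni.
- The last section adapts the Patterson–Sullivan relation between dimension and bottom of the spectrum [19] to a measured setting, in the spirit of [1].

The main new step is the dichotomy of Lemma 12 and the induction built on it.

## 2. Background

Constants $C,c>0$ may change from line to line. Unless otherwise stated they depend only on $k$.

### 2.1. The flat model

Rotate the plane so that $\theta$ becomes vertical. Replace each lens by its horizontal diameter, cut along it, and fold each side of the cut at its midpoint. The vertical leaves of the resulting flat plane agree with the rays outside the lenses. Its quotient by the lattice is a point $q(\theta)$ of the stratum $\mathcal Q$ of unit-area quadratic differentials on tori with $k$ double zeros and $2k$ simple poles.

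For $q\in\mathcal Q$, let $X$ be the torus and $M\to X$ the orientation double cover. Let $\widetilde M\to M$ be the $\mathbb Z^2$-cover induced by the universal cover of $X$. We call $q$ *ergodic* if the vertical flow on $\widetilde M$ is. The direction $\theta$ is ergodic if and only if $q(\theta)$ is [3, 12].

Let $\Sigma\subset M$ be the preimage of the zeros and poles, and $H$ the anti-invariant part of $H^1(M,\Sigma;\mathbb R)$. The period vector $[q]\in H\otimes\mathbb C$ gives local coordinates. Along our curve,
$$[q(\theta)]=e^{-i\theta}\mathbf a+\mathbf r,\tag{1}$$
where $\mathbf a$ depends on the lattice and the centres, and $\mathbf r$ is real and linear in the radii.

We use the matrices
$$g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$
Let $\ell(q)\le C$ be the length of the shortest saddle connection, and put $\rho=\max(0,-2\log\ell)$. The sets $\{\rho\le r\}$ are compact. For $v\in H\otimes\mathbb C$ put $|v|_q=\sup_\gamma|v(\gamma)|/|\gamma|$, the supremum being over saddle connections.

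We also need a distance. Consider bi-Lipschitz homeomorphisms $M\to M'$ that commute with the involutions and match the sets $\Sigma$. Let $D(q,q')$ be the infimum, over them, of the essential supremum of the distance from the derivative to the identity. That distance is taken in the left-invariant Hilbert–Schmidt metric of $\mathrm{GL}^+(2,\mathbb R)$. Transporting classes by these homeomorphisms, we have
$$D(gq,gq')\le\|g\|^2D(q,q'),\qquad |\rho(q)-\rho(q')|\le CD(q,q'),\qquad |[q']-[q]|_q\le CD(q,q'),\tag{2}$$
the last when $D\le1$.

On compact sets $D$ is locally comparable with the distance in period coordinates, as piecewise affine maps show. Moving the zeros by vectors of length at most $\epsilon\ell(q)$, with $\epsilon$ small, displaces $q$ by at most $C\epsilon$. To see this, modify the developing map with a cut-off function in discs of radius $\ell(q)/3$.

### 2.2. The modulus of the torus

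For $0\ne w\in H_1(X;\mathbb R)$, let $\|w\|_q$ be its length in the unit-area Euclidean metric conformal to $q$. Put $P_w(q)=\|w\|_q^{-2}$. The function $\log P_w$ is $C$-Lipschitz for $D$.

Identify $g_tu_sq$ with $s+ie^{-t}\in\mathbb H$. The modulus of the torus is a holomorphic map $f:\mathbb H\to\mathbb H$, and $P_w$ is the imaginary part of a Möbius image of $f$. Hence $P_w$ is *positive and harmonic*. In the hyperbolic metric,
$$|\nabla\log P_w|^2=\|df\|^2=:V,\qquad \Delta\log P_w=-V .$$
The function $V$ is continuous on $\mathcal Q$. The variational formula for $df$ (see [10]) gives $V<1$, because $q$ is not the square of a holomorphic form.

The average $h(t)=\int_0^1\log P_w(g_tu_sq)\,ds$ satisfies $|h'|\le1$ and $h''+h'=-\int_0^1V(g_tu_sq)\,ds+O(e^{-t})$. Therefore
$$\int_0^1\log P_w(g_Tu_sq)\,ds=\log P_w(q)-\int_0^T\!\!\int_0^1V(g_tu_sq)\,ds\,dt+O(1).\tag{3}$$
If $J\ni s$ is an interval of length $e^{-t}\ge ce^{-T}$, the Poisson formula and Harnack's inequality give
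$$\int_JP_w(g_Tu_{s'}q)\,ds'\le C|J|\,P_w(g_tu_sq).\tag{4}$$

### 2.3. Results from Teichmüller dynamics

Where necessary, these results are applied to the double covers.

**(T1)** (Minsky–Weiss [18, Theorem 6.3].) Suppose that every saddle connection has length at least $\eta$ somewhere on a horocycle segment, where $\eta\le c$. Then the proportion of the segment on which $\ell<\epsilon$ is at most $C(\epsilon/\eta)^{c}$.

Every saddle connection has length at least $ce^{t/2}\ell(q)$ somewhere on $g_tu_{[0,1]}q$. Hence, for some $\alpha>0$ and all $t,r\ge0$,
$$\bigl|\{s\in[0,1]:\rho(g_tu_sq)>(\rho(q)-t)^++r\}\bigr|\le Ce^{-2\alpha r}.\tag{5}$$

**(T2)** (Eskin–Masur [7, Theorems 5.1 and 5.2]; see also [4, §6].) The number $N(q)$ of saddle connections shorter than a given constant is $O(\ell(q)^{-21/20})$. The integrals $\int_0^1\ell(g_tu_sq)^{-6/5}ds$ are bounded for $t\ge0$ and $q$ in a compact set. Hence so are the integrals of $N^{8/7}$.

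**(T3)** (Avila–Gouëzel [4, Proposition 4.3].) For $v\in H$, the norm $|e^{t/2}v|_{g_tq}$ is non-decreasing in $t$. For every compact set $K_*$ there is $T_*$ with the following property. If $v$ is tangent to the unit-area locus, this norm at least doubles between any two visits to $K_*$ that are separated by time $T_*$ spent in $K_*$.

**(T4)** (Eskin–Mirzakhani–Mohammadi [8].) The cone over a closed $\mathrm{SL}(2,\mathbb R)$-invariant set is locally, in period coordinates, a finite union of subspaces $S\otimes\mathbb C$ with $S\subset H$.

**(T5)** (Masur [16].) If $g_tq$ returns to a compact set at arbitrarily large times, the vertical flow on $M$ is uniquely ergodic.

## 3. Ergodicity criterion

**Definition 4.** Let $w\in H_1(X;\mathbb Z)$. An *$\epsilon$-loop of class $w$* is a closed curve on $M$ made of a vertical segment followed by a horizontal one, such that:

- both segments have length at most $1/\epsilon$ and stay at distance at least $\epsilon$ from $\Sigma$;
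- the disc of radius $\epsilon$ about the base point is embedded;
- the projection to $X$ has class $\pm w$.

**Proposition 5.** *Suppose that the vertical flow on $M$ is ergodic. Suppose also that for each $w$ in a generating set of $H_1(X;\mathbb Z)$ there are $\epsilon>0$ and $t_n\to\infty$ such that $g_{t_n}q$ has an $\epsilon$-loop of class $w$. Then $q$ is ergodic.*

*Proof.* Take the square of side $\epsilon$ centred at the base point of the $n$-th loop. On $q$ it is a rectangle $\Xi_n$ of area $\epsilon^2$ whose height tends to infinity. Each of its points is the base of a parallel loop.

Pass to a subsequence and change the sign of $w$ if needed. Then every $x\in\widetilde M$ above $\Xi_n$ lies on the same vertical orbit as $\psi_{a_n}(x+w)$. Here $\psi$ is the horizontal flow and $a_n\to0$.

Let $A\subset\widetilde M$ be invariant. Let $B$ be the set of points $x$ of a bounded fundamental domain with $1_A(x)\ne1_A(x+w)$, viewed as a subset of $M$. On $B\cap\Xi_n$ we have $1_A(\psi_{a_n}(x+w))\neq1_A(x+w)$. So the area of $B\cap\Xi_n$ tends to $0$, by the continuity of $\psi$ on $L^1_{\rm loc}$.

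By the mean ergodic theorem, the same area tends to $\epsilon^2\operatorname{area}(B)/\operatorname{area}(M)$. Thus $B$ is null. It follows that $A$ is invariant under all deck transformations, and so it is trivial. ∎

## 4. Recurrence along the curve of directions

Let $\mathcal Z$ be the closed invariant set of those $q$ for which $f$ is constant. We must control the time spent near $\mathcal Z$ as well as near infinity. Put
$$d(q)=\min\bigl(1,D(q,\mathcal Z)\bigr),\qquad \phi=-\log d ,$$
with $d=1$ if $\mathcal Z$ is empty. By (2), and by comparison with a nearby point of $\mathcal Z$,
$$|\phi(gq)-\phi(q)|\le2\log\|g\|,\qquad |\log P_w(gq)-\log P_w(q)|\le C\|g\|^2d(q).\tag{6}$$

Times used for subdividing intervals are always multiples of $\log2$. We write $\mathbb E_Th(q)$ for the average of $h(g_Tu_sq)$ over $s\in e^{-T}\mathbb Z\cap[0,1)$. The functions $\rho$, $\phi$ and $\log P_w$ change by $O(1)$ under $u_{[0,1]}$. For them we may therefore pass between such averages and integrals at a cost $O(1)$.

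### 4.1. A Lyapunov function

**Lemma 6.** *There is $c_0>0$, and for each $r$ there is $C_r$, such that the following holds. If $\rho(q)\le r$, and $\phi(q)$ is finite and large enough in terms of $r$ and $L$, then*
$$\mathbb E_L\phi(q)\le\phi(q)-c_0L+C_r .$$

*Proof.* Cover $\mathcal Z\cap\{\rho\le r+1\}$ by finitely many charts as in (T4). The point $q$ lies well inside one of them, with sheets $S_j\otimes\mathbb C$. Let $x_j+iy_j$ be the image of $[q]$ in $(H/S_j)\otimes\mathbb C$. Then $|x_j|+|y_j|\ge c_rd(q)$ for every $j$, so
$$\int_0^1\log\min_j|x_j+sy_j|\,ds\ge-\phi(q)-C_r.\tag{7}$$

Fix $s$ and choose $z\in\mathcal Z$ with $D(g_Lu_sq,g_Lu_sz)\le2d(g_Lu_sq)$. By (2) we have $D(q,z)\le Ce^{2L}d(q)$. Hence $z$ lies on one of the sheets, say the $j$-th, and the orbits of $u_sq$ and $u_sz$ stay close up to time $L$. Put $v=\operatorname{Re}([u_sq]-[u_sz])$. By (2),
$$d(g_Lu_sq)\ge c\,|e^{L/2}v|_{g_Lu_sz}.$$

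Write $v=v'+a\operatorname{Re}[u_sz]$, with $v'$ tangent to the unit-area locus. This splitting is preserved by the flow, and its projections are bounded on compact sets. Since $\operatorname{Re}[u_sz]\in S_j$, both $v$ and $v'$ are congruent to $x_j+sy_j$ modulo $S_j$.

Choose $r_*$ so that the right side of (5), with $r=r_*$, is at most $1/2$. Let $\tau(s)$ be the time that $g_tu_sq$ spends in $\{\rho\le r_*\}$ for $0\le t\le L$. Then $\int_0^1\tau\ge(L-r)/2$.

Apply (T3) to $v'$, with $K_*=\{\rho\le r_*+1\}$, up to the last visit. After that visit use monotonicity for $v$. This gives
$$d(g_Lu_sq)\ge c_r\,2^{\tau(s)/T_*}\min_j|x_j+sy_j| .$$
Take logarithms, integrate and use (7). ∎

**Lemma 7.** *There are $L,\beta,W_0>0$ such that $W=\phi+\beta\rho$ satisfies*
$$\mathbb E_LW\le W-2\ \text{ on }\{W_0\le W<\infty\},\qquad \mathbb E_Le^{\alpha\rho}\le\tfrac14e^{\alpha\rho}+C .$$

*Proof.* The second inequality follows from (5) for large $L$. Also by (5), $\mathbb E_L\rho\le(\rho-L)^++C_1$, with $C_1$ independent of $L$. Fix $r\ge\max(2C_1,8C_1/c_0)$, take $L\ge r$ and put $\beta=4L/r$.

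If $\rho\ge r$, then $\mathbb E_LW-W\le L+C-\beta r/2=C-L$. If $\rho<r$ and $W$ is large, Lemma 6 gives
$$\mathbb E_LW-W\le-c_0L+C_r+\beta C_1\le C_r-c_0L/2 .$$
Choose $L$ large, and then $W_0$. ∎

From now on $K=\{W\le W_0\}$. This is a compact subset of $\mathcal Q\setminus\mathcal Z$.

### 4.2. Comparison with horocycles

**Lemma 8.** *Let $0\le T\le t-C_{\mathcal L}$ and $s\in[0,1]$, and put $q'=g_Tu_sg_tq(\theta)$. Then*
$$D\bigl(g_{t+T}\,q(\theta+se^{-t}),\,q'\bigr)\le C_{\mathcal L}\,\frac{e^{(T-3t)/2}}{\ell(q')}\le C'_{\mathcal L}\,e^{T-t}.$$

*Proof.* Put $\vartheta=se^{-t}$. The clockwise rotation by $\vartheta$ equals $bu_\vartheta$, where
$$b=\mathrm{id}+\begin{pmatrix}O(\vartheta^2)&O(\vartheta^3)\\O(\vartheta)&O(\vartheta^2)\end{pmatrix}.$$
The surfaces $b^{-1}q(\theta+\vartheta)$ and $u_\vartheta q(\theta)$ have the same lattice and centres. Their slit vectors differ by $(O(\vartheta^2),O(\vartheta))$. So one is obtained from the other by moving the zeros.

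After applying $g_{t+T}$, these displacements have length $O(e^{(T-3t)/2})$. Moreover $g_{t+T}bg_{-t-T}=\mathrm{id}+O(e^{T-2t})$. The claim follows from §2.1 and the bound $\ell(q')\ge c_{\mathcal L}e^{-(t+T)/2}$. ∎

For a dyadic interval $I$ with left endpoint $\theta_I$, put $t(I)=-\log|I|$. We consider two kinds of families:

- the *horocycle family* of a point $q\notin\mathcal Z$, given by $q_I=g_{t(I)}u_{\theta_I}q$ for $I\subset[0,1)$;
- the *Eaton family*, given by $q_I=g_{t(I)}q(\theta_I)$.

Let $J\subset I$, with $|J|=e^{-T}|I|$, and let $s=(\theta_J-\theta_I)/|I|$. In a horocycle family, $q_J=g_Tu_sq_I$. In the Eaton family, call $I_0$ *regular* if $q(\theta)\notin\mathcal Z$ on $I_0$ and
$$D(q_J,g_Tu_sq_I)\le\eta_1\,d(g_Tu_sq_I)\qquad\text{whenever }J\subset I\subset I_0\text{ and }T\le T_1.\tag{8}$$
The constants $T_1$ (large) and $\eta_1$ (small) depend only on $k$. They are fixed in the proof of Proposition 10.

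**Lemma 9.** *All but countably many directions lie in a regular interval.*

*Proof.* We first show that $q(\theta)\in\mathcal Z$ for only finitely many directions. Otherwise two nearby points of the curve lie on one sheet of $\mathcal Z$. By (1), this sheet contains $\mathbf a$ and $\mathbf r$. By analytic continuation, the surface stays in $\mathcal Z$ when all the radii are multiplied by any $\lambda\in(0,1]$.

For small $\lambda$, however, some closed straight line on the torus misses all the slits. It lies in a cylinder of non-zero class. The modulus of this cylinder is unbounded on the orbit, so $f$ is not constant, a contradiction.

By (1), a given relative homology class has non-zero vertical holonomy and zero horizontal holonomy for at most two directions. So only countably many $q(\theta)$ have a vertical saddle connection.

Let $\theta_0$ avoid both exceptional sets. The quantity $e^t\ell(g_tq(\theta))^2$ is non-decreasing in $t$, and tends to infinity when $\theta=\theta_0$. Near $\theta_0$ we have $d(q(\theta))\ge d_0>0$. Given $A$, every small enough interval $I_0\ni\theta_0$ satisfies, for $\theta\in I_0$ and $t\ge t(I_0)$,
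$$e^t\ell(g_tq(\theta))^2\ge A,\qquad d(g_tq(\theta))\ge d_0e^{-t}.$$
By Lemma 8, the left side of (8) is $O(A^{-1/2}|I|)$. The distance $d$ on the right is at least $cd_0|I|$. Take $A$ large. ∎

**Proposition 10.** *Let $I$ be an interval of a horocycle family, or a regular interval of the Eaton family. Choose a point of $I$ uniformly at random. Let $q_T$ be the surface attached to the subinterval of length $e^{-T}|I|$ that contains it. There is $\kappa>0$ such that, for all $w\neq0$ and all $T$:*

*(i) $\mathbb E\,e^{\kappa W(q_T)}\le Ce^{\kappa W(q_I)-cT}+C$, and the probability of avoiding $K$ up to time $T$ is at most $Ce^{\kappa W(q_I)-cT}$;*

*(ii) outside probability $Ce^{-cT}$, we have $\log P_w(q_T)\le\log P_w(q_I)+W(q_I)-cT$;*

*(iii) if $\rho(q_I)\le r$, then with probability at least $1/2$ there is $T$ such that $q_T\in K$ and $P_w(q_T)\ge c_rP_w(q_I)$.*

*Proof.* Write $W_{(n)}=W(q_{nL})$ and $\rho_{(n)}=\rho(q_{nL})$. The increments of $W_{(n)}$ are bounded. By Lemma 7 and (8), their conditional mean is at most $-1$ outside $K$. For small $\kappa$, the conditional mean of $e^{\kappa W_{(n+1)}}$ is therefore at most $(1-\kappa/2)e^{\kappa W_{(n)}}$ outside $K$. This gives (i).

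For (ii), put $U=\log P_w+W$. We claim that $\mathbb E_{L'}U\le U-2$ on $\mathcal Q\setminus\mathcal Z$, for a large $L'$.

By (3), $\mathbb E_{L'}\log P_w\le\log P_w+C_2$, with $C_2$ independent of $L'$. By (i) for horocycles and Jensen's inequality, there is $W_1$ such that $\mathbb E_{L'}W\le W-C_2-2$ on $\{W\ge W_1\}$ for all large $L'$. This proves the claim there.

If $W(q)\le W_1$, then (i) bounds $\mathbb E_TW(q)$ uniformly in $T$. So at each time half of the horocycle lies in a fixed compact subset of $\mathcal Q\setminus\mathcal Z$. For $q'$ in that set, $f$ is holomorphic and non-constant, and compactness gives $\int_0^1\int_0^1V(g_tu_sq')\,ds\,dt\ge c$. Hence the double integral in (3) is at least $cL'-C$, and the claim follows.

Take $T_1\ge\max(L,L')$ and $\eta_1$ small. In both families, the sequence $U(q_{nL'})$ has bounded increments of conditional mean at most $-1$. Azuma's inequality and $W\ge0$ give (ii).

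For (iii), let $\tau$ be the first $n$ with $q_{nL}\in K$, and let $b>0$ be small. The variables $Z_n=e^{-bW_{(n)}}$ lie in $[0,1]$. Before time $\tau$ their increments have conditional mean at least $bZ_n$. Thus $\mathbb E\sum_{n<\tau}Z_n\le1/b$.

Put $Y_n=e^{\alpha\rho_{(n)}}Z_n$. By Lemma 7, the conditional mean of $Y_{n+1}$ is at most $\frac12Y_n+CZ_n$. Therefore $\mathbb E\sum_{n<\tau}Y_n\le C_r$.

If $b\le\min(1,\alpha/\beta)$, then $d(q_{nL})\le Y_n$. By (6) and (8), the $n$-th step changes $\log P_w$ by at most $CY_n$. Markov's inequality gives (iii). ∎

## 5. Construction of ergodic directions

We look for places where $P_w$ is large, since they carry long annuli of class $w$. The harmonic function $P_w$ can always be increased, but possibly only by going deep into the thin part. Returning from depth $\rho$ may cost a factor $e^\rho$. We show that either the gain exceeds this cost, or $P_w$ grows at the maximal rate. In the second case we find a cylinder of definite size.

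### 5.1. A dichotomy

For $q\in K$ and $w\ne0$, write $p(s,t)=P_w(g_tu_sq)/P_w(q)$.

**Lemma 11.** *Uniformly in $q\in K$, $w$ and $t\ge0$,*
$$\int_0^1p(s,t)^{1/2}\,ds\le Ce^{-ct},\qquad\int_0^1p(s,t)\,ds\ge c_1>0 .$$

*Proof.* By Proposition 10(ii), $p\le Ce^{-ct}$ outside a set of measure $Ce^{-ct}$. By (4), $\int_0^1p\le C$. The Cauchy–Schwarz inequality gives the first bound.

Let $\sigma$ be the boundary measure of the positive harmonic function $p$. Suppose that $\sigma((\frac13,\frac23))=0$. Then $p$ extends by reflection across this interval, with positive normal derivative. So $V\to1$ along every vertical ray ending there. This is impossible, because almost all these rays return to a compact set, on which $V\le1-c$.

The positive number $\sigma((\frac13,\frac23))$ is lower semicontinuous in $q$ and in the direction of $w$. It is therefore bounded below, and the Poisson formula gives the second bound. ∎

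**Lemma 12.** *There is $T_0$, and for every $B\ge1$ there is $c_B>0$, such that for all $q\in K$, $w\neq0$ and $T\ge T_0$ one of the following holds:*

*(A) $p(s,T)\ge c_Be^T$ for some $s\in[0,1]$;*

*(B) $\int_Gp(s,T)\,ds\ge c_1/2$, where $G=\{s\in[0,1]:p(s,T)\ge e^{B+\rho(g_Tu_sq)}\}$.*

*Proof.* Assign to each $s\in[0,1]\setminus G$ a shortest saddle connection $\gamma$ of $g_Tu_sq$. Let $(x,y)$ be its holonomy on $q$, and $|\gamma|$ its length there. Then
$$p(s,T)\le\frac{Ce^B}{e^T(x+sy)^2+e^{-T}y^2},\tag{9}$$
and the denominator is at most $C$. For $T\ge T_0$ this forces
$$c\le|\gamma|\le C|y|\le Ce^{T/2},\qquad |s-s_\gamma|\le C|\gamma|^{-2},\qquad\text{where }s_\gamma=-x/y .$$

Let $\mu_\gamma$ be the integral of $p(\cdot,T)$ over the points assigned to $\gamma$. Integrating (9) gives $\mu_\gamma\le Ce^B|\gamma|^{-2}$. The sum of these bounds diverges logarithmically, and we use Lemma 11 to improve them.

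Suppose that $e^n\le|\gamma|^2<e^{n+1}$, with $n\ge0$. Let $J_\gamma\subset[0,1]$ be an interval of length $e^{-n}$ containing a point assigned to $\gamma$. For every $s\in J_\gamma$, the saddle connection $\gamma$ has length at most $C$ on $g_nu_sq$, and (4) gives $\mu_\gamma\le Ce^{-n}p(s,n)$. Combining the two bounds on $\mu_\gamma$,
$$\mu_\gamma\le Ce^B\int_{J_\gamma}p(s,n)^{1/16}\,ds .$$
Now sum over these $\gamma$. By Hölder's inequality, (T2) and Lemma 11,
$$\sum_\gamma\mu_\gamma\le Ce^B\Bigl(\int_0^1N(g_nu_sq)^{8/7}ds\Bigr)^{7/8}\Bigl(\int_0^1p(s,n)^{1/2}ds\Bigr)^{1/8}\le Ce^{B-cn}.$$

So the saddle connections longer than some constant depending on $B$ contribute at most $c_1/4$ in total. The number of the remaining ones is bounded in terms of $B$. If (A) fails, each of them satisfies
$$\mu_\gamma\le\int_{\mathbb R}\min\bigl(c_Be^T,\;Ce^{B-T}(s-s_\gamma)^{-2}\bigr)\,ds\le C(c_Be^B)^{1/2}.$$
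For small $c_B$ they too contribute at most $c_1/4$. Lemma 11 now gives (B). ∎

**Lemma 13.** *Let $q\in\mathcal Q$, let $w$ be primitive, and suppose that $P=P_w(q)$ is large. Then either $w$ is represented by a closed curve of flat length at most $e^{-cP}$, or $q$ has a cylinder of class $\pm w$ and modulus at least $cP$.*

*Proof.* Write $X=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $w=1$, so that $\operatorname{Im}\tau=P$. Write $q=\psi(z)\,dz^2$. Some horizontal annulus of height $P/(3k)$ contains no zero or pole. On its middle third, the theta product for the elliptic function $\psi$ gives
$$\psi(z)=\lambda e^{2\pi inz}\bigl(1+O(e^{-cP})\bigr),\qquad \lambda\neq0,\ n\in\mathbb Z .$$

If $n\ne0$, then $|\psi|$ varies by a factor at least $e^{cP}$ across this annulus. Since the total area is one, a horizontal circle at the narrow end has length at most $e^{-cP}$.

If $n=0$, a primitive of $\sqrt\psi\,dz$ is exponentially close to an affine map. The annulus then contains a flat cylinder of modulus at least $cP$. ∎

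### 5.2. The induction

For $E\subset\mathbb R$, let $\mathcal M^\nu(E)$ be the infimum of $\sum|I_i|^\nu$ over all covers of $E$ by dyadic intervals.

**Proposition 14.** *For $0<\nu<1/2$ there is $\epsilon>0$ with the following property. Let $w$ be primitive and $n\ge1$. Let $U$ be the interior of the set of $\theta$ such that $g_tq(\theta)$ has an $\epsilon$-loop of class $w$ for some $t\ge n$. Then $\mathcal M^\nu(U\cap I)\ge\frac18|I|^\nu$ for every dyadic interval $I$.*

*Proof.* Put $m(I)=\mathcal M^\nu(U\cap I)^{1/\nu}\le|I|$. We use two facts about a family of disjoint dyadic intervals $J\subset I$.

- **(m1)** We have $m(I)\ge\sum m(J)$.
- **(m2)** If the $J$ cover a quarter of $I$, and each satisfies $m(J)^\nu\ge h|J||I|^{\nu-1}$, then $m(I)^\nu\ge\frac18\min(1,h)|I|^\nu$.

To prove them, take a disjoint dyadic cover of $U\cap I$. Each $J$ either lies in one covering interval, or has $U\cap J$ covered by intervals inside $J$, at a cost of at least $m(J)^\nu$. Subadditivity of $x^\nu$ gives (m1). For (m2), the intervals $J$ of one of these two kinds have total length at least $|I|/8$.

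We choose constants $B,P_0,A$ (large) and $b$ (small), in this order. The constants $C,c$ below may depend on $\nu$, but not on these four. Write $P(I)=P_w(q_I)$. Call $I$ *good* if it is regular and
$$t(I)\ge n,\qquad q_I\in K,\qquad P(I)\ge A|I| .$$

*Claim: every good interval satisfies $m(I)\ge b|I|P(I)$.*

Since $w$ is integral and $K$ is compact, $P(I)\le C$ on good intervals. We use downward induction on $\lfloor\log_2P(I)\rfloor$. Thus we may assume the claim for all good $J$ with $P(J)\ge2P(I)$.

Let $T$ be the least time with $c_Be^TP(I)\ge P_0$. Then $T\ge T_0$ if $P_0$ is large, and $e^{T-t(I)}\le2P_0/(c_BA)$. For large $A$, Lemma 8 therefore applies with error at most $1$ to all steps of length at most $T$ starting from $I$ or from a subinterval. Apply Lemma 12 to $q_I$.

*Step 1: alternative (A).* There is a dyadic $J\subset I$ of length $e^{-T}|I|$ such that $q'=g_{t(J)}q(\theta)$ satisfies $P_w(q')\ge cP_0$ for all $\theta\in J$.

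On the compact set $K$, every closed curve of class $w$ has flat length at least $c\|w\|$. On $q'$, every such curve therefore has length at least
$$ce^{-T/2}P(I)^{-1/2}\ge c\,(c_B/P_0)^{1/2}.$$
For large $P_0$ this excludes the first case of Lemma 13. So $q'$ has a cylinder of class $\pm w$ and modulus at least $10$, with circumference between $c(c_B/P_0)^{1/2}$ and $1$.

Start at the middle of this cylinder and follow the vertical component of the core curve, then its horizontal component. This gives an $\epsilon$-loop, with $\epsilon$ depending only on $k$ and $\nu$. So $U$ contains the interior of $J$, and
$$m(I)\ge c|J|\ge c\,(c_B/P_0)\,|I|P(I).$$
The claim follows if $b$ is small.

*Step 2: alternative (B).* Consider the subintervals $J\subset I$ of length $e^{-T}|I|$ that meet the rescaled set $G$. Put $p_J=P(J)/P(I)$. Then
$$ce^{B+\rho(q_J)}\le p_J\le Ce^T,\qquad\sum_J|J|\,p_J\ge c|I|.\tag{10}$$

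Fix such a $J$. Choose $\tau$ with $p_J/(2C_3)<e^\tau\le p_J/C_3$, where $C_3$ is a large constant independent of $B$. By (10), for large $B$ we have $\rho(q_J)\le\tau\le T$.

By (5) and Lemma 8, half of the subintervals $J'\subset J$ of length $e^{-\tau}|J|$ have $\rho(q_{J'})\le C$. All of them have $P(J')\ge ce^{-\tau}P(J)$. Apply Proposition 10(iii) to the former. It follows that a quarter of $J$ is covered by disjoint intervals $J''$ with
$$|J''|\le e^{-\tau}|J|,\qquad q_{J''}\in K,\qquad P(J'')\ge ce^{-\tau}P(J)\ge2P(I).$$
The last inequality determines $C_3$.

The intervals $J''$ are good, so $m(J'')\ge b|J''|P(I)$ by induction. Put $\zeta=(1-2\nu)/\nu>0$. By (m2) and (10),
$$m(J)\ge c|J|\min\bigl(1,\;bP(I)\,p_J^{1+\zeta}\bigr)\ge c|J|\min\bigl(1,\;bP(I)\,p_J\,e^{\zeta B}\bigr).$$
Since $P(I)p_J\le CP_0/c_B$, the last minimum equals its second term when $b$ is small. Summing with (m1) and (10),
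$$m(I)\ge ce^{\zeta B}\,b|I|P(I).$$
We choose $B$ so that $ce^{\zeta B}\ge1$. This proves the claim.

*Step 3: conclusion.* By Lemma 9 and Proposition 10(i), almost every $\theta$ lies in arbitrarily small regular intervals $J$ with $q_J\in K$. We have
$$\frac d{dt}\log\bigl(e^tP_w(g_tq(\theta))\bigr)\ge1-\sqrt V>0,$$
and each return to a compact set contributes a definite amount to the integral of the right side. Hence $P(J)/|J|\to\infty$ along these intervals, and they are eventually good.

Any dyadic interval $I$ is thus covered, up to a null set, by disjoint good intervals $J$ that are as small as we wish. Since $2\nu<1$, we may arrange that
$$m(J)^\nu\ge(bA)^\nu|J|^{2\nu}\ge|J||I|^{\nu-1}.$$
Now (m2) completes the proof. ∎

*Proof of Theorem 2(a).* We use Falconer's theorem [9]. Suppose that countably many open sets $U\subset\mathbb R$ satisfy $\mathcal M^\nu(U\cap I)\ge c|I|^\nu$ for all dyadic $I$. Then their intersection has dimension at least $\nu$ in every interval.

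Take the sets of Proposition 14, for all $n$ and for $w$ in a basis of $\Lambda$. Add, for each $n$, the set of $\theta$ such that $\rho(g_tq(\theta))<C$ for some $t\ge n$. For large $C$ these sets are open and of full measure, by Lemma 9 and Proposition 10(i). So they also satisfy the hypothesis.

The intersection is a dense $G_\delta$ set of dimension at least $\nu$ in every interval. By (T5) and Proposition 5 it consists of ergodic directions. Let $\nu\to1/2$. ∎

## 6. Trapped directions

*Proof of Theorem 2(b).* By Lemma 9 it suffices to work in a regular interval $I_0$. Multiplicative constants may now depend on $I_0$, but exponential rates do not.

For $\theta\in I_0$, let $q_t$ be the surface attached to the dyadic interval of length $e^{-t}$ containing $\theta$. It is at bounded distance from $g_tq(\theta)$. Let $|\cdot|$ be the Euclidean norm on $\Lambda\otimes\mathbb R$, and put
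$$a(t)=\log\max_{|w|=1}\|w\|_{q_t}.$$
Fix a small $\eta>0$, and choose times $t_j=(1+\eta)^j+O(1)$. Consider the conditions
$$q_t\in K\text{ for some }t\in[t_j,t_{j+1}],\qquad a(t_j)\ge c_2t_j,\qquad a(t_{j+1})\ge a(t_j).\tag{11}$$

By Proposition 10(ii), the second condition fails on a set of measure at most $Ce^{-ct_j}$, for some $c_2>0$ independent of $\eta$. By part (i), $W(q_{t_j})$ is at most a small multiple of $\eta t_j$ outside measure $Ce^{-c\eta t_j}$. On the intervals where this holds, apply parts (i) and (ii) from time $t_j$, with $w$ the most expanded vector. The first and third conditions then also hold outside measure $Ce^{-c\eta t_j}$.

So (11) fails on at most $Ce^{\delta_kt_{j+1}}$ intervals of length $e^{-t_{j+1}}$, where $\delta_k<1$ depends only on $k$ and $\eta$. The directions for which it fails infinitely often have dimension at most $\delta_k$.

Suppose now that (11) holds for all large $j$. Bounded errors, additive or in the distance $D$, are harmless in what follows. For large $t\le t'$,
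$$a(t')\ge c_2t'/2,\qquad a(t')\ge a(t)-C\eta t' .$$
The most contracted unit vectors at consecutive times make an angle $O(e^{-2a(t)})$. They therefore converge to a unit vector $w_\infty$. If $\eta$ is small in terms of $c_2$,
$$\|w_\infty\|_{g_tq(\theta)}\le Ce^{-a(t)}+C\sum_{t'\ge t}e^{a(t)-2a(t')}\le Ce^{-c_2t/4}.$$

Let $v\in H^1(X;\mathbb R)$ be the class dual to $w_\infty$. Choose $\tau_j\in[t_j,t_{j+1}]$ with $g_{\tau_j}q(\theta)$ in a fixed compact set. By compactness, $v$ has a closed representative $\omega_j$ that vanishes near the singularities and has supremum norm at most $Ce^{-c_2\tau_j/4}$ on $g_{\tau_j}q(\theta)$.

Write $\omega_j-\omega_{j+1}=dh_j$. These surfaces have bounded diameter, so the oscillation of $h_j$ is at most $Ce^{(\tau_{j+1}-\tau_j)/2-c_2\tau_j/4}$. This is summable for small $\eta$.

Along any fixed finite vertical path, the integral of $\omega_j$ tends to zero. Hence, for a fixed $j_0$, the integrals of $\omega_{j_0}$ along all vertical paths are bounded by the sum of the oscillations. A primitive of $\omega_{j_0}$ on the plane differs from a non-zero linear function by a bounded amount. So $\theta$ is trapped. ∎

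## 7. Back to lattices

In this section $k=1$. Let $\mu$ be the Masur–Veech probability measure on $\mathcal Q$, which is ergodic for $g_t$. By the Kontsevich–Forni formula [10], $\int V\,d\mu$ is the Lyapunov exponent of $H^1(X;\mathbb R)$. The covers $M$ lie in $\mathcal H(1,1)$, so Bainbridge's theorem [5] gives
$$\int V\,d\mu=\tfrac12 .$$

Let $\widehat{\mathcal Q}\to\mathcal Q$ be the cover obtained by choosing an oriented basis of $H_1(X;\mathbb Z)$ up to sign. Its deck group is $\Gamma=\mathrm{PSL}(2,\mathbb Z)$, and the modulus is a map $f:\widehat{\mathcal Q}\to\mathbb H$. We lift $\mu$ to this cover. Gradients are taken along Teichmüller discs.

**Lemma 15.** *If $g_{t_n}q\to q$ in $\widehat{\mathcal Q}$ for some $t_n\to\infty$, then $q$ is ergodic.*

*Proof.* By recurrence there is no vertical saddle connection, and (T5) applies. Take a horizontal segment in $M$ away from $\Sigma$. Its first-return paths, closed up along the segment, generate $H_1(M;\mathbb Z)$, as the zippered rectangle decomposition shows. Their projections generate $H_1(X;\mathbb Z)$, because $M\to X$ is a branched double cover.

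Finitely many of these loops suffice. For some $\epsilon>0$ they persist as $\epsilon$-loops of the same classes on a neighbourhood of $q$. Apply Proposition 5. ∎

**Lemma 16.** *There are $\nu\in\bigl(\frac{2+\sqrt2}4,1\bigr)$ and a bounded, rotation-invariant function $F\ge0$ on $\widehat{\mathcal Q}$, smooth along orbits, such that*
$$\int|\nabla F|^2\,d\mu<\nu(1-\nu)\int F^2\,d\mu<\infty .$$

*Proof.* The function $V$ is not identically $1/2$. Otherwise the pull-back of the hyperbolic metric by $f$ would have curvature both $-1$ and $-2$.

Choose a smooth, compactly supported, rotation-invariant function $\chi_1$ on $\mathcal Q$ with $\int(V-\frac12)\chi_1<0$. For small $\epsilon>0$, the function $\chi=1+\epsilon\chi_1$ satisfies
$$\int\bigl(|\nabla\chi|^2+\tfrac14V\chi^2\bigr)d\mu<\tfrac18\int\chi^2d\mu .$$

The bottom of the spectrum of $\mathbb H$ is $1/4$. So there is $0\le\psi\in C_c^\infty(\mathbb H)$ with $\int\psi^2=1$ and $\int|\nabla\psi|^2$ as close to $1/4$ as we wish. For $h\in\mathrm{PSL}(2,\mathbb R)$ put $F_h=\chi\cdot(\psi\circ h\circ f)$.

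Integrate over $h\in\mathrm{PSL}(2,\mathbb R)/\Gamma$ and unfold the sum over $\Gamma$. With a suitable normalisation of Haar measure,
$$\iint F_h^2=\int_{\mathcal Q}\chi^2,\qquad\iint|\nabla F_h|^2=\int_{\mathcal Q}|\nabla\chi|^2+\int_{\mathbb H}|\nabla\psi|^2\cdot\int_{\mathcal Q}V\chi^2 .$$
The cross term vanishes because the unfolded integral of $\psi^2\circ h$ is constant on $\mathbb H$. Hence some $F_h$ has Rayleigh quotient smaller than $1/8$. Finally, $\nu(1-\nu)=1/8$ at $\nu=(2+\sqrt2)/4$. ∎

**Proposition 17.** *For $\mu$-almost every $q$ and every $\epsilon>0$, the set of $s\in(-\epsilon,\epsilon)$ for which $u_sq$ is ergodic has positive $\nu$-dimensional Hausdorff measure.*

*Proof.* Let $\mathsf A$ be the average over hyperbolic circles of radius $T$. The $\nu$-th powers of Poisson kernels are eigenfunctions of $\mathsf A$, with eigenvalue $\lambda=1-\frac{T^2}4\nu(1-\nu)+o(T^2)$. On the other hand,
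$$\langle\mathsf AF,F\rangle=\|F\|^2-\tfrac12\|F\circ g_T-F\|^2\ge\|F\|^2-\tfrac{T^2}4\|\nabla F\|^2 .$$
Fix $T$ so small that $\langle\mathsf AF,F\rangle>\lambda\|F\|^2$.

*Step 1: a stationary walk.* In each Teichmüller disc, consider the walk that jumps from $z$ to a point $z'$ at distance $T$, with density $F(z')/\mathsf AF(z)$ on the circle. It is reversible for the probability measure $\pi$ proportional to $F\cdot\mathsf AF\,\mu$. Choosing $q$ according to $\pi$, we get a stationary path $(z_n)_{n\in\mathbb Z}$ in the disc of $q$, with $z_0$ at the centre. Given $q$, its past and future are independent.

Put $Y=\log(F/\mathsf AF)$. Then $\int e^Yd\pi<1/\lambda$. By Jensen's inequality and Birkhoff's theorem, there is an invariant event $\mathcal G$ of positive probability on which the forward and backward averages of $Y(z_n)$ have the same limit, smaller than $-\log\lambda$.

The density of the first $n$ steps with respect to the isotropic walk is
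$$D_n=\frac{F(z_n)}{F(z_0)}\exp\sum_{i<n}Y(z_i).$$
So $\lambda^nD_n\to0$ exponentially on $\mathcal G$.

Condition on $q$. If $\Phi\ge0$ is a function on the disc with $\mathsf A\Phi=\lambda\Phi$, then $\Phi(z_n)/(\lambda^nD_n)$ is a non-negative supermartingale, and so it is almost surely bounded. Hence
$$\Phi(z_n)\to0\ \text{ exponentially, almost surely on }\mathcal G.\tag{12}$$

*Step 2: the limit point.* Let $\mathsf P_\xi$ be the Poisson kernel normalised at $z_0$. Applied to $\mathsf P_\xi^\nu\ge e^{-\nu\operatorname{dist}(z_0,\cdot)}$, statement (12) shows that the walk escapes linearly on $\mathcal G$. Its steps are bounded, so it converges to a boundary point $\xi^+$. Similarly, the past converges to a point $\xi^-$.

Let $S$ be a subset of the circle with $\mathcal H^\nu(S)=0$. Cover it by open arcs $(a_i,b_i)$ of lengths $l_i$, with $\sum l_i^\nu<\infty$, so that each point of $S$ is covered infinitely often. Put
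$$\Phi=\sum_il_i^\nu\bigl(\mathsf P_{a_i}^\nu+\mathsf P_{b_i}^\nu\bigr).$$
The $i$-th term is bounded below by a positive constant on the $T$-neighbourhood of the geodesic from $a_i$ to $b_i$. A path converging to a point of $S$ crosses infinitely many of these geodesics. By (12), the conditional law of $\xi^+$ on $\mathcal G$ gives no mass to $S$.

*Step 3: the limit direction is ergodic.* By Step 2 the conditional law of $\xi^+$ has no atoms. Independence gives $\xi^+\ne\xi^-$ on $\mathcal G$.

Let $y_n\in\widehat{\mathcal Q}$ be the surface at the point of the geodesic $(\xi^-,\xi^+)$ nearest to $z_n$, framed so that $g_t$ moves towards $\xi^+$. The sequence $(y_n)$ is stationary on $\mathcal G$, and $y_n=g_{t_n}y_0$ with $t_n\to\infty$. By Poincaré recurrence and Lemma 15, $y_0$ is ergodic. Its vertical foliation is the foliation of $q$ in the direction $\xi^+$.

Thus, for $q$ in a set of positive measure, the ergodic directions have positive $\mathcal H^\nu$-measure. By rotation invariance, the conclusion of the proposition holds with $\epsilon=1$ on a set of positive measure. Almost every $g_t$-orbit visits this set at arbitrarily large times, and $u_sg_t=g_tu_{se^{-t}}$. The proposition follows. ∎

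*Proof of Theorem 3.* Work near an $R$-admissible lattice. Local coordinates on $\mathcal Q$ are given by the rows $a,b$ of a unimodular basis matrix, together with half of the slit vector, $(z_1,z_2)$, which is close to $(R,0)$.

Nearby surfaces with proportional horizontal periods have equivalent vertical measured foliations. So ergodicity depends only on the point $x=Ra/z_1\in\mathbb R^2$. Let $\mathcal E$ be the set of ergodic points $x$ in a small neighbourhood.

Under $u_s$, the point $x$ moves along a line of direction $z_1b-z_2a$. The map that sends a surface to this point and this direction is a submersion. By Proposition 17 and Fubini's theorem, there is a direction such that a family of parallel lines of positive measure meets $\mathcal E$ in sets of positive $\mathcal H^\nu$-measure. The slicing inequality gives $\dim_H\mathcal E\ge1+\nu$.

For the lens of radius $R$ we have $(z_1,z_2)=(R,0)$, so $x=a$, while $b$ is free to move along a line. The ergodic lattices therefore have dimension at least $2+\nu>(10+\sqrt2)/4$ in every neighbourhood.

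For the upper bound, use local coordinates $(\theta,y)$ on the space of lattices, where $\theta$ is the angle of rotation and $y\in\mathbb R^2$. The exceptions in Lemma 9 lie in countably many proper analytic subsets, so they have dimension at most $2$. Near any other point, one interval $I_0$ is regular for all nearby $y$, and the estimates of Section 6 are uniform in $y$.

At stage $j$, take an $e^{-t_{j+1}}$-net of values of $y$. By (2), replacing $y$ by the nearest point of the net changes the surfaces by a bounded distance up to time $t_{j+1}$. Hence (11) holds, up to bounded errors, outside $Ce^{(2+\delta_1)t_{j+1}}$ balls of radius $Ce^{-t_{j+1}}$. By Section 6, a lattice that is not trapped lies in these balls for infinitely many $j$. Such lattices, and in particular the ergodic ones, have dimension at most $2+\delta_1$. ∎

## References

1. M. Abért, M. Frączyk, B. Hayes, *Co-spectral radius for countable equivalence relations*, arXiv:2205.06692.
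2. H. Al-Saqban, P. Apisa, A. Erchenko, O. Khalil, S. Mirzadeh, C. Uyanik, *Exceptional directions for the Teichmüller geodesic flow and Hausdorff dimension*, J. Eur. Math. Soc. 23 (2021).
3. M. Artigiani, *Exceptional ergodic directions in Eaton lenses*, arXiv:1503.02191.
4. A. Avila, S. Gouëzel, *Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichmüller flow*, Ann. of Math. 178 (2013).
5. M. Bainbridge, *Euler characteristics of Teichmüller curves in genus two*, Geom. Topol. 11 (2007).
6. J. Chaika, A. Eskin, *Every flat surface is Birkhoff and Oseledets generic in almost every direction*, J. Mod. Dyn. 9 (2015).
7. A. Eskin, H. Masur, *Asymptotic formulas on flat surfaces*, Ergodic Theory Dynam. Systems 21 (2001).
8. A. Eskin, M. Mirzakhani, A. Mohammadi, *Isolation, equidistribution, and orbit closures for the SL(2,ℝ) action on moduli space*, Ann. of Math. 182 (2015).
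9. K. Falconer, *Sets with large intersection properties*, J. London Math. Soc. 49 (1994).
10. G. Forni, *Deviation of ergodic averages for area-preserving flows on surfaces of higher genus*, Ann. of Math. 155 (2002).
11. K. Frączek, M. Schmoll, *Directional localization of light rays in a periodic array of retro-reflector lenses*, arXiv:1405.2423.
12. K. Frączek, M. Schmoll, *On ergodicity of foliations on $\mathbb Z^d$-covers of half-translation surfaces and some applications to periodic systems of Eaton lenses*, arXiv:1708.05550.
13. K. Frączek, R. Shi, C. Ulcigrai, *Genericity on curves and applications: pseudo-integrable billiards, Eaton lenses and gap distributions*, arXiv:1508.03946.
14. K. Frączek, C. Ulcigrai, *Ergodic directions for billiards in a strip with periodically located obstacles*, arXiv:1208.5212.
15. P. Hubert, B. Weiss, *Ergodicity for infinite periodic translation surfaces*, arXiv:1202.0156.
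16. H. Masur, *Hausdorff dimension of the set of nonergodic foliations of a quadratic differential*, Duke Math. J. 66 (1992).
17. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
18. Y. Minsky, B. Weiss, *Nondivergence of horocyclic flows on moduli space*, J. Reine Angew. Math. 552 (2002).
19. D. Sullivan, *Related aspects of positivity in Riemannian geometry*, J. Differential Geom. 25 (1987).
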